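\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[H\"older regularity for nonlocal degenerate Isaacs operators]{Nonlocal degenerate Isaacs operators: a short proof of H\"older regularity for every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birindelli, Galise and Sire proved interior H\"older estimates for the sum of the smallest and the largest directional fractional derivative of order $2s$, when $s$ is near $1$. We give a short proof which works for every $s\in(0,1)$ and yields an explicit exponent. Regularity up to the boundary and a Liouville theorem follow in the same range.
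\end{abstract}

\maketitle

\section{Introduction and main result}

H\"older estimates for nonlocal equations with kernels comparable to that of the fractional Laplacian are well understood, see \cite{S,CS}. They also hold for various linear operators whose jumps are confined to a few lines \cite{BC,ROS}. Less is known when those lines are selected by the solution itself, as happens for the fractional truncated Laplacians of \cite{BGT}.

This note concerns one operator of the latter kind. For $s\in(0,1)$ and a unit vector $\xi\in\R^N$, put
\begin{equation}\label{Ixi}
\I_\xi u(x)=C_s\int_0^{+\infty}\frac{u(x+\tau\xi)+u(x-\tau\xi)-2u(x)}{\tau^{1+2s}}\,d\tau ,
\end{equation}
where $C_s>0$ is a normalization depending only on $s$, and let
$$
\I u=\inf_{\xi\in\Sph}\I_\xi u+\sup_{\xi\in\Sph}\I_\xi u .
$$
Given a domain $\Omega\subseteq\R^N$, possibly unbounded, and $f\in C(\Omega)$, we study the equation
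\begin{equation}\label{eq}
\I u=f(x)\quad\text{in }\Omega .
\end{equation}
Its second order analogue, $\lambda_1(D^2u)+\lambda_N(D^2u)=f$, is treated in \cite{FV}. Rossi and Ruiz-Cases \cite{RR} solved the Dirichlet problem for $\I u=0$ when $s>\frac12$.

Birindelli, Galise and Sire \cite[Theorem 1.1]{BGS} showed that there is $s_0\in(\frac12,1)$ such that, for $s>s_0$, bounded viscosity solutions of \eqref{eq} satisfy interior H\"older estimates. To our knowledge theirs is the only proof in the literature. We give a much shorter one, in which no threshold $s_0$ appears.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and $\alpha=\frac{s(1-s)}{64}$. If $u$ is a bounded viscosity solution of \eqref{eq} and $\overline{B_{2R}(x_0)}\subset\Omega$, then
\begin{equation}\label{est}
|u(x)-u(x_0)|\leq C(s)\left(\|u\|_\infty+R^{2s}\|f\|_{L^\infty(B_{2R}(x_0))}\right)\frac{|x-x_0|^\alpha}{R^\alpha}\qquad\forall x\in\R^N.
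\end{equation}
In particular $u\in C^{0,\alpha}_{\rm loc}(\Omega)$ and, for $\omega\subset\subset\omega'\subset\subset\Omega$, the norm $\|u\|_{C^{0,\alpha}(\omega)}$ is bounded in terms of $s$, $\dist(\omega,\partial\omega')$, $\|u\|_\infty$ and $\|f\|_{L^\infty(\omega')}$ only.
\end{theorem}

The exponent is not meant to be optimal, and the estimate degenerates as $s\to1$.

We begin as \cite{BGS} does, with the doubling of variables of Ishii and Lions \cite{IL} (see \cite{BCI} for nonlocal equations). This traps $u$ between two cusps $\varphi_2\leq u\leq\varphi_1$, which touch it at two points, and we too use the line through these points. In \cite{BGS} the contradiction comes from the concavity of $t^\alpha$ along that line. The resulting gain is of order $\alpha$, and so is the loss caused by the other directions. The two are compared through an analysis of logarithmic integrals, and this is what produces $s_0$.

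We use instead the fact that, far along the line, the two cusps are far apart. There $u$ cannot be close to both, and the equation detects this at one of the two contact points. The gain does not vanish as $\alpha\to0$, so it exceeds the loss as soon as $\alpha$ is small.

Both ingredients have antecedents. Absorbing the errors by means of a small exponent is the device of Silvestre \cite{S}. Evaluating the equations at two points on the same set, so that the unknown cancels, is an analytic form of the coupling that makes two random jumps land at the same place. See \cite{LW} for L\'evy processes, \cite{LP} for stochastic games, and \cite{P} for couplings of L\'evy measures within the doubling of variables. What we add is the observation that an overlap along a single half-line suffices for \eqref{eq}.

\medskip

The same lemmas apply to the Dirichlet problem
\begin{equation}\label{dir}
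\begin{cases}
\I u=f(x)&\text{in }\Omega\\
u=0&\text{in }\R^N\setminus\Omega .
\end{cases}
\end{equation}
Here we assume that, for some $\kappa,r_0\in(0,1)$,
\begin{equation}\label{cork}
B_r(x_0)\setminus\Omega\ \text{ contains a ball of radius $\kappa r$}\qquad\forall x_0\in\partial\Omega,\ \forall r\in(0,r_0].
\end{equation}
Bounded Lipschitz domains have this property, and bounded $C^1$ domains have it with $\kappa=\frac14$.

\begin{theorem}\label{global}
Let $s\in(0,1)$, let $\Omega$ be a bounded domain satisfying \eqref{cork}, and let $f\in C(\Omega)\cap L^\infty(\Omega)$. Every viscosity solution $u\in C(\R^N)$ of \eqref{dir} belongs to $C^{0,\gamma}(\overline\Omega)$, with $\gamma=\frac{\kappa^2s^2(1-s)}{128}$.
\end{theorem}

Finally, \eqref{est} gives a Liouville theorem.

\begin{theorem}\label{liouville}
For every $s\in(0,1)$, the only bounded viscosity solutions of $\I u=0$ in $\R^N$ are the constants.
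\end{theorem}

For $s>s_0$, and for $C^2$ domains in the case of \eqref{dir}, the last two statements are \cite[Theorems 1.2 and 1.3]{BGS}, apart from the value of the exponent. All the proofs below are self-contained.

\bigskip
\noindent\textbf{Notations.} We write $\Sph$ for the set of unit vectors of $\R^N$, $B_r(x)$ for open balls, $B_r=B_r(0)$ and $\|u\|_\infty=\sup_{\R^N}|u|$. Second differences are denoted by
$$
\delta(u,x,h)=u(x+h)+u(x-h)-2u(x).
$$
After dividing $f$ by $C_s$, we may and do take $C_s=1$ in \eqref{Ixi}.

\section{Preliminaries}

We use the customary notion of solution. Let $u:\R^N\to\R$ be a bounded Borel function, continuous in $\Omega$. It is a \emph{viscosity subsolution} of \eqref{eq} if the following holds. Whenever $\overline{B_\rho(x)}\subset\Omega$ and $\varphi\in C^2(\overline{B_\rho(x)})$ satisfies $\varphi\geq u$ in $B_\rho(x)$ and $\varphi(x)=u(x)$, the function
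\begin{equation}\label{psi}
\psi=\varphi\ \text{ in }B_\rho(x),\qquad\psi=u\ \text{ elsewhere}
\end{equation}
satisfies $\I\psi(x)\geq f(x)$. Supersolutions are defined by reversing both inequalities, and a solution is both a subsolution and a supersolution. Since $\I(-\psi)=-\I\psi$, if $u$ is a solution with right-hand side $f$, then $-u$ is a solution with right-hand side $-f$.

Two lemmas are needed. The first bounds $\I_\xi$ of a small power. Its concavity step appears also in \cite[Section 3]{BGT} and \cite[Lemma 2.4]{BGS}.

\begin{lemma}\label{power}
Let $0<\alpha\leq s$ and $\Gamma(x)=|x|^\alpha$. Then
$$
\I_\xi\Gamma(x)\leq\frac{\alpha}{s^2(1-s)}\,|x|^{\alpha-2s}\qquad\forall x\neq0,\ \forall\xi\in\Sph .
$$
\end{lemma}

\begin{proof}
By homogeneity we may take $|x|=1$. The numbers $|x\pm\tau\xi|^2$ have mean $1+\tau^2$ and $t\mapsto t^{\alpha/2}$ is concave, so $\delta(\Gamma,x,\tau\xi)\leq2\big((1+\tau^2)^{\alpha/2}-1\big)$. Integrating this bound by parts,
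$$
\I_\xi\Gamma(x)\leq\frac\alpha s\int_0^{+\infty}(1+\tau^2)^{\frac\alpha2-1}\tau^{1-2s}\,d\tau
\leq\frac\alpha s\left(\frac1{2-2s}+\frac1{2s-\alpha}\right)\leq\frac{\alpha}{s^2(1-s)},
$$
where we used $1+\tau^2\geq1$ on $(0,1)$ and $1+\tau^2\geq\tau^2$ on $(1,+\infty)$.
\end{proof}

The second lemma controls the gap between a solution and a test function along any line through their contact point. It is the only place where the equation is tested.

\begin{lemma}\label{gap}
Let $u$ be a bounded viscosity solution of \eqref{eq} and let $x\in\Omega$. Let $\varphi\in C(\R^N)$ be $C^2$ near $x$, with $\varphi(z)=O(|z|^s)$ at infinity. If $\varphi\geq u$ in $\R^N$ and $\varphi(x)=u(x)$, then
$$
\int_\R\frac{(\varphi-u)(x+\tau e)}{|\tau|^{1+2s}}\,d\tau\leq2\sup_{\xi\in\Sph}\I_\xi\varphi(x)-f(x)\qquad\forall e\in\Sph .
$$
\end{lemma}

\begin{proof}
For small $\rho>0$, the function $\psi$ in \eqref{psi} satisfies
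$$
\I_\xi\psi(x)=\I_\xi\varphi(x)-\int_{|\tau|\geq\rho}\frac{(\varphi-u)(x+\tau\xi)}{|\tau|^{1+2s}}\,d\tau\qquad\forall\xi\in\Sph ,
$$
and the integrand is nonnegative. Choose $\xi=e$ in the infimum defining $\I\psi(x)$, and drop the integral in the supremum. This gives
$$
f(x)\leq\I\psi(x)\leq2\sup_{\xi\in\Sph}\I_\xi\varphi(x)-\int_{|\tau|\geq\rho}\frac{(\varphi-u)(x+\tau e)}{|\tau|^{1+2s}}\,d\tau .
$$
Let $\rho\to0$ and use monotone convergence.
\end{proof}

\section{Proof of the interior regularity}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion follows from \eqref{est} with $x_0\in\omega$ and $R=\frac13\dist(\omega,\partial\omega')$. To prove \eqref{est} we may assume $x_0=0$ and $R=1$, because $u(x_0+R\,\cdot)$ solves the equation with right-hand side $R^{2s}f(x_0+R\,\cdot)$. Set
$$
L=2\|u\|_\infty,\qquad F=\|f\|_{L^\infty(B_2)},\qquad\eta(x)=\min\{|x|^2,1\},
$$
and take any $M>\frac{32L}{1-s}+32F$. It suffices to show that
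$$
\phi(x,y):=u(x)-u(y)-M|x-y|^\alpha-L\eta(x)\leq0\qquad\text{in }\R^N\times\R^N .
$$
Indeed, the choice $x=0$ then gives $u(0)-u(y)\leq M|y|^\alpha$, and the same applies to $-u$.

Suppose that $m:=\sup\phi>0$. We have $\phi\leq0$ when $|x|\geq1$, when $|x-y|\geq1$ and when $x=y$. As $u$ is continuous in $\overline{B_2}$, the supremum is attained at a pair $(\bar x,\bar y)$ with $|\bar x|<1$ and $r:=|\bar x-\bar y|\in(0,1)$. The inequalities $\phi(z,\bar y)\leq m$ and $\phi(\bar x,z)\leq\phi(\bar x,\bar y)$ say that $\varphi_2\leq u\leq\varphi_1$ in $\R^N$, where
\begin{align*}
\varphi_1(z)&=u(\bar y)+m+M|z-\bar y|^\alpha+L\eta(z),\\
\varphi_2(z)&=u(\bar y)+Mr^\alpha-M|z-\bar x|^\alpha .
\end{align*}
Moreover $\varphi_1(\bar x)=u(\bar x)$ and $\varphi_2(\bar y)=u(\bar y)$. With $e=(\bar x-\bar y)/r$, we estimate from both sides the quantity
$$
G=\int_\R\frac{(\varphi_1-u)(\bar x+\tau e)}{|\tau|^{1+2s}}\,d\tau+\int_\R\frac{(u-\varphi_2)(\bar y+\tau e)}{|\tau|^{1+2s}}\,d\tau .
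$$

\emph{Upper bound.} We have $0\leq\eta\leq1$, and $\eta\leq|\cdot|^2$ with equality at $\bar x$. Hence $\delta(\eta,\bar x,\tau\xi)\leq2\min\{\tau^2,1\}$, so that $\I_\xi\eta(\bar x)\leq\frac1{s(1-s)}$. By Lemma \ref{power} and the choice of $\alpha$, for every $\xi\in\Sph$,
$$
\I_\xi\varphi_1(\bar x)\leq\frac{Mr^{\alpha-2s}}{64s}+\frac{L}{s(1-s)},\qquad
\I_\xi(-\varphi_2)(\bar y)\leq\frac{Mr^{\alpha-2s}}{64s}.
$$
Lemma \ref{gap}, applied to $u,\varphi_1$ at $\bar x$ and to $-u,-\varphi_2$ at $\bar y$, yields
\begin{equation}\label{upper}
G\leq\frac{Mr^{\alpha-2s}}{16s}+\frac{2L}{s(1-s)}+2F .
\end{equation}

\emph{Lower bound.} Both integrands in $G$ are nonnegative. In each integral we keep only the half-line
$$
z_t=\bar y+te=\bar x+(t-r)e,\qquad t\geq2r .
$$
There both kernels are at least $t^{-1-2s}$, so $u$ cancels in the sum. Also $|z_t-\bar x|\geq r$ and $|z_t-\bar y|\geq r$, whence $(\varphi_1-\varphi_2)(z_t)\geq Mr^\alpha$. Therefore
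\begin{equation}\label{lower}
G\geq\int_{2r}^{+\infty}\frac{(\varphi_1-\varphi_2)(z_t)}{t^{1+2s}}\,dt\geq Mr^\alpha\,\frac{(2r)^{-2s}}{2s}\geq\frac{Mr^{\alpha-2s}}{8s}.
\end{equation}

Since $r<1$ and $\alpha<2s$, \eqref{upper} and \eqref{lower} give $M\leq Mr^{\alpha-2s}\leq\frac{32L}{1-s}+32sF$, contrary to the choice of $M$.
\end{proof}

\section{Proof of the global regularity}

At the boundary one cusp is enough, since the exterior condition provides the gap. Let $d(x)=\dist(x,\R^N\setminus\Omega)$ and $\beta=2\gamma=\frac{\kappa^2s^2(1-s)}{64}$.

\begin{proposition}\label{boundary}
Under the assumptions of Theorem \ref{global}, we have $|u|\leq Md^\beta$ in $\R^N$ for any $M>r_0^{-\beta}\|u\|_\infty+32\kappa^{-2}\|f\|_{L^\infty(\Omega)}$.
\end{proposition}

\begin{proof}
Since $u$ may be replaced by $-u$, it is enough to prove that $u\leq M|\cdot-x_0|^\beta$ for each $x_0\in\partial\Omega$. If this fails, then $u-M|\cdot-x_0|^\beta$ has a positive maximum $m$ at some $\bar x\in\Omega$, and $r:=|\bar x-x_0|\in(0,r_0)$. The function $\varphi=m+M|\cdot-x_0|^\beta$ lies above $u$ in $\R^N$ and touches it at $\bar x$.

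By \eqref{cork} there is a ball $B_{\kappa r}(y)\subset B_r(x_0)\setminus\Omega$. Being open and disjoint from $\Omega$, it does not contain $x_0$. The line through $\bar x$ and $y$ meets $B_{\kappa r/2}(y)$ in a segment of length $\kappa r$. Each point $z$ of this segment satisfies
$$
u(z)=0,\qquad|z-\bar x|\leq2r,\qquad|z-x_0|\geq\frac{\kappa r}2 ,
$$
and hence $(\varphi-u)(z)\geq\frac\kappa2Mr^\beta$. Lemma \ref{gap} on this line, together with Lemma \ref{power}, gives
$$
\frac{\kappa^2}{16}Mr^{\beta-2s}\leq\kappa r\cdot\frac{\kappa Mr^\beta}{2\,(2r)^{1+2s}}\leq\frac{\kappa^2}{32}Mr^{\beta-2s}+\|f\|_{L^\infty(\Omega)} .
$$
As $r<1$, it follows that $M\leq32\kappa^{-2}\|f\|_{L^\infty(\Omega)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Since $u$ is bounded, we need only consider $x,y\in\overline\Omega$ with $h:=|x-y|\in(0,1]$. If $d(x)\geq\sqrt h$, then \eqref{est} with $x_0=x$ and $R=\sqrt h/3$ gives $|u(x)-u(y)|\leq Ch^{\alpha/2}\leq Ch^\gamma$, with $C$ independent of $x$ and $y$. Otherwise $d(x)$ and $d(y)$ are both at most $2\sqrt h$, and Proposition \ref{boundary} gives $|u(x)-u(y)|\leq2M(2\sqrt h)^\beta\leq4Mh^\gamma$.
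\end{proof}

\section{Application: Liouville property}

The passage from a scale invariant H\"older estimate to a Liouville theorem is standard; compare \cite{S} and \cite[Section 5]{BGS}.

\begin{proof}[Proof of Theorem \ref{liouville}]
By \eqref{est}, $|u(x)-u(0)|\leq C(s)\|u\|_\infty|x|^\alpha R^{-\alpha}$ for all $x\in\R^N$ and $R>0$. Letting $R\to+\infty$ we find $u(x)=u(0)$.
\end{proof}

\end{document}
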